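\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Elementary blowup analysis for the weak advection Hou--Li model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hou and Wang proved, with computer assistance, that the Hou--Li model with advection parameter $a$ slightly below $1$ blows up from smooth periodic data, with a self-similar profile that neither focuses nor expands. We give a short proof by ordinary differential equations. Along particle paths the model becomes a second order ODE with convex solutions, and the particles interact only through one function of time. Convexity gives blowup for all $0<a<1$, one scalar initial value problem gives the profile for $2/3<a<1$, and a comparison of travel times gives convergence to the profile for $3/4<a<1$. No linear stability estimate is needed. The same formulas produce explicit $C^\alpha$ blowup for $a=1$ and every $0<\alpha<1$. An independent energy argument recovers the viscous theorem of Hou and Wang, also without a computer.
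\end{abstract}

\maketitle

\section{Introduction}

In three-dimensional incompressible flow, vortex stretching promotes singularities and advection may suppress them. One-dimensional models make it possible to weigh the two effects. The model of Constantin, Lax and Majda \cite{CLM} keeps only stretching, De Gregorio \cite{DG} restored advection, and Okamoto, Sakajo and Wunsch \cite{OSW} gave it an adjustable strength. On the circle, the sine state of the De Gregorio model is stable \cite{JSS}, while slightly weaker advection leads to blowup \cite{Chen}. Low regularity of the data also weakens advection \cite{EJ,CHH}.

The model of Hou and Li \cite{HL} is closer to the fluid equations, since its solutions lift to exact axisymmetric flows of infinite energy. Its smooth solutions are global. Hou and Wang \cite{HW} showed that a slight weakening of its advection produces blowup from smooth data. They linearize a rescaled equation about the sine state, verify damping by interval arithmetic on $200$ Fourier modes, and close three weighted energy estimates. Hou, Qin and Wang \cite{HQW} later constructed periodic self-similar solutions for $2/3<a<1$ by Schauder's theorem and ODE continuation. Those profiles have in general only finite regularity at one point. For blowup from smooth periodic data, the only proof we know of is the one in \cite{HW}.

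Here we prove the theorem of Hou and Wang directly, in an explicit range of parameters, and for data that need not be close to a steady state.

\subsection{Problem setting}
For $0<a\le1$ and $\nu\ge0$ we consider odd, $2\pi$-periodic solutions of
\begin{equation}\label{model}
\begin{aligned}
u_t+2a\psi u_x&=2u\psi_x+\nu u_{xx},\\
\omega_t+2a\psi\omega_x&=(u^2)_x+\nu\omega_{xx},\\
-\psi_{xx}&=\omega .
\end{aligned}
\end{equation}
The original Hou--Li model is the case $a=1$. Smooth solutions are unique, by the usual $L^2$ estimate for the difference of $(u_x,\omega)$. We call smooth odd data \emph{admissible} if
\[
u_0'(0)>0,\qquad \psi_0'(x)<\psi_0'(0)\quad\text{for }0<|x|\le\pi .
\]
An example is $u_0=\omega_0=\psi_0=\sin x$.

Our self-similar solutions have continuous $u$ and $\omega$, and satisfy \eqref{model} with $\nu=0$ classically for $x\notin\pi\mathbb Z$. They are then distributional solutions on the whole circle, because the fluxes are continuous in the conservation form
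\[
u_t+(2a\psi u)_x=2(1+a)u\psi_x,\qquad \omega_t+(2a\psi\omega-u^2)_x=2a\psi_x\omega .
\]

\subsection{Main results}
The first theorem contains the main theorem of Hou and Wang \cite[Theorem 1.1]{HW}. Their unspecified $\delta$ can be taken to be $1/4$.

\begin{theorem}\label{t1}
Let $\nu=0$.
\begin{enumerate}
\item[(i)] If $0<a<1$, the smooth solution with any admissible data blows up at a finite time $T$, and $\int_0^T\psi_x(0,t)\,dt=\infty$.
\item[(ii)] If $2/3<a<1$, there are a constant $c_{u,\infty}<0$ and an odd periodic profile $(u_\infty,\omega_\infty,\psi_\infty)\in C^1\times C^0\times C^2$, smooth on $(-\pi,\pi)$ and with $u_\infty'(0)=1$, such that
\begin{equation}\label{ss}
(u,\omega,\psi)(x,t)=\frac{1}{1+c_{u,\infty}t}\,(u_\infty,\omega_\infty,\psi_\infty)(x)
\end{equation}
solves \eqref{model} up to the blowup time $-1/c_{u,\infty}$.
\item[(iii)] If $3/4<a<1$, every solution in {\rm(i)} blows up with this profile:
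\[
|c_{u,\infty}|(T-t)\,(u,\omega,\psi)(\cdot,t)\longrightarrow(u_\infty,\omega_\infty,\psi_\infty)\qquad\text{as }t\uparrow T,
\]
in $C^\infty_{\rm loc}(-\pi,\pi)$, and in $W^{1,p}\times L^p\times W^{2,p}$ of the circle for all $1\le p<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $a$ near $1$ the profile is not smooth at $\pi$; see Remark \ref{rem}. Thus, as in the proof in \cite{HW}, formula \eqref{ss} is exact for the solution starting at the profile and asymptotic for smooth solutions. The energy method of \cite{HW} also yields a rate of convergence, which is not part of the statement there and which we do not prove. Existence of a profile in the range (ii) is due to \cite{HQW}; we give a shorter construction.
\end{remark}

The other two theorems of \cite{HW} concern H\"older data, for $\alpha$ near $1$, and viscosity. We recover both.

\begin{theorem}\label{t2}
Let $a=1$ and $\nu=0$. For every $0<\alpha<1$, system \eqref{model} has a nonzero solution of the form \eqref{ss} with $c_{u,\infty}<0$ and an explicit $C^\alpha$ profile.
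\end{theorem}

\begin{theorem}\label{t3}
There is $\delta_1>0$ with the following property. If $\nu>0$, $1-\delta_1<a<1$ and $M\ge\nu(1-a)^{-2}$, then the smooth solution of \eqref{model} with $u_0=\omega_0=M\sin x$ becomes singular no later than $t=1/((1-a)M)$.
\end{theorem}

The proof of Theorem \ref{t1} rests on equation \eqref{ode} below. Blowup amounts to the integrability of its coefficient $m(r)$, and convergence to the profile amounts to a power law for $m$. The reduction has precedents. Hou and Li \cite{HL} wrote their model in Lagrangian variables. Turning a Riccati equation along particle paths into a second order ODE with a new time is the method used by Sarria and Saxton \cite{SS} for the generalized Proudman--Johnson equation. For $a=1$, \eqref{ode} is an Ermakov--Pinney equation, as in the work of Preston and Sarria \cite{PS} on axisymmetric Euler flows. What we add is the analysis of $m$ in Lemma \ref{upper} and Proposition \ref{sharp}.

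\subsection{Organization of the paper and notations}
Sections \ref{s2} and \ref{s3} contain the whole proof of Theorem \ref{t1}. Sections \ref{s4} and \ref{s5} prove Theorems \ref{t2} and \ref{t3}. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants may depend on $a$, $\alpha$ and the data, except in Section \ref{s5}, where they are absolute. Throughout,
\[
k=\frac2a-2,\qquad n=\frac4a-1=2k+3 .
\]

\section{Lagrangian formulation and finite time blowup}\label{s2}

\subsection{Lagrangian formulation}
Below, $\xi$ is a particle label, $r$ is a new time, and $x=X(\xi,r)$ is the position of the particle.

\begin{lemma}\label{rep}
Let $u_0(\xi)$, $m(r)>0$ and $\zeta(\xi,r)>0$ be smooth and satisfy
\begin{equation}\label{ode}
\zeta_{rr}=a\,u_0(\xi)^2\,m(r)^{-k}\,\zeta^{-n}.
\end{equation}
Let $t(r)$ and $X(\xi,r)$ be smooth, with $t_r=m$ and $X_\xi=1/(m\zeta^2)$. Then the functions defined at $(x,t)=(X(\xi,r),t(r))$ by
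\begin{equation}\label{formulas}
u=u_0X_\xi^{1/a},\qquad \omega=\frac{\zeta\zeta_{r\xi}-\zeta_r\zeta_\xi}{a},\qquad \psi=\frac{X_r}{2am}
\end{equation}
solve \eqref{model} with $\nu=0$.
\end{lemma}

\begin{proof}
Let a dot denote $m^{-1}\partial_r$ at fixed $\xi$, which equals $\partial_t+2a\psi\partial_x$. Put $w=\psi_x$. From $\dot X=2a\psi$ we get $\dot X_\xi=2awX_\xi$, and hence $\dot u=2uw$. Inserting $X_\xi=1/(m\zeta^2)$ gives
\begin{equation}\label{w}
aw=q_0-q,\qquad q_0=-\frac{m_r}{2m^2},\qquad q=\frac{\zeta_r}{m\zeta}.
\end{equation}
Therefore $-w_x=m\zeta^2q_\xi/a=\omega$. By \eqref{ode} we have $\zeta_{rr}/(m^2\zeta)=au^2$, so $\dot q=au^2-q^2+2q_0q$. It follows that
\[
w_t+2a\psi w_x=aw^2-u^2+(\dot q_0-q_0^2)/a .
\]
The last term depends only on time. Differentiating in $x$ gives $\dot\omega=(u^2)_x$.
\end{proof}

Now let $0<a<1$ and fix admissible data. We complete \eqref{ode} by
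\begin{equation}\label{closure}
m(r)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{d\xi}{\zeta(\xi,r)^2},\qquad \zeta(\xi,0)=1,\qquad \zeta_r(\xi,0)=b(\xi):=a\big(\psi_0'(0)-\psi_0'(\xi)\big).
\end{equation}
This is an ODE in the Banach space of even continuous periodic functions, with a smooth vector field on $\{\zeta>0\}$. Let $[0,r_{\max})$ be its maximal interval of existence. Once $m$ is known, $\xi$ is a parameter in a scalar ODE, so $\zeta$ is smooth. Since $b\ge0$,
\[
\zeta\ge1\ \text{ is convex and nondecreasing in $r$},\qquad m\le1\ \text{ is nonincreasing}.
\]
If $r_{\max}<\infty$, then $m\to0$ as $r\uparrow r_{\max}$. Otherwise $\zeta_{rr}$ would be bounded and the solution could be continued.

Take $t=\int_0^rm$ and $X=\int_0^\xi(m\zeta^2)^{-1}$. By the choice of $m$, each $X(\cdot,r)$ is an odd diffeomorphism of the circle. At $r=0$, \eqref{formulas} gives $u=u_0$ and $\omega=b'/a=\omega_0$. Thus Lemma \ref{rep} yields the smooth solution with our data on $[0,T)$, where $T=\int_0^{r_{\max}}m\,dr$. Since $u_0(0)=b(0)=0$, we have $\zeta(0,r)=1$, and so
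\begin{equation}\label{origin}
\frac1{m(r)}=X_\xi(0,r)=\exp\Big(2a\int_0^{t(r)}\psi_x(0,t')\,dt'\Big).
\end{equation}

\subsection{Finite time blowup}

\begin{lemma}\label{upper}
Let $0<\kappa\le k$ with $\kappa<1$, and put $\sigma=2/(2-\kappa)\in(1,2)$. Then
\[
m(r)\lesssim r^{-\sigma},\qquad \zeta(\xi,r)\gtrsim|\xi|^{1/\sigma}r\qquad\text{for }0<r<r_{\max},\ |\xi|\le\pi .
\]
\end{lemma}

\begin{proof}
Fix $0<R<r_{\max}$ and let $A=\max_{r\le R}r^\sigma m(r)$. We work on $[0,R]$, with constants independent of $R$ and $A$. Choose $\xi_0>0$ so that $|u_0(\xi)|\gtrsim|\xi|$ for $|\xi|\le\xi_0$. For $0<|\xi|\le\xi_0$, put $r_\xi=(A^{\kappa/2}/|\xi|)^{1/\sigma}$. Since $m^{-k}\ge m^{-\kappa}\ge A^{-\kappa}r^{2\sigma-2}$, equation \eqref{ode} gives
\[
\zeta_{rr}\gtrsim r_\xi^{-2\sigma}\,r^{2\sigma-2}\,\zeta^{-n}.
\]
If $r_\xi\le R$, two integrations and the monotonicity of $\zeta$ give $\zeta(\xi,r_\xi)-1\gtrsim\zeta(\xi,r_\xi)^{-n}$. Hence $\zeta(\xi,r_\xi)-1\gtrsim1$, and convexity gives $\zeta\gtrsim r/r_\xi$ for $r\ge r_\xi$. For $r\le r_\xi$ this bound follows from $\zeta\ge1$. Thus
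\begin{align*}
\zeta&\gtrsim\max\big\{1,\ (A^{-\kappa/2}r^\sigma|\xi|)^{1/\sigma}\big\}&&\text{for }|\xi|\le\xi_0,\\
\zeta&\ge1+br\gtrsim1+r&&\text{for }\xi_0\le|\xi|\le\pi,
\end{align*}
where the second line uses admissibility. We integrate $\zeta^{-2}$ in $\xi$. As $2/\sigma>1$, this gives $m(r)\lesssim A^{\kappa/2}r^{-\sigma}+(1+r)^{-2}$. Hence $A\lesssim A^{\kappa/2}+1$, so $A\lesssim1$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}{\rm(i)}]
Take $\kappa=\min\{k,1/2\}$. Since $m\le1$ and $\sigma>1$, the time $T=\int m\,dr$ is finite. Moreover $m\to0$ as $r\uparrow r_{\max}$, whether or not $r_{\max}$ is finite. By \eqref{origin}, $\int_0^T\psi_x(0,t)\,dt=\infty$.
\end{proof}

\section{The self-similar profile and convergence to it}\label{s3}

In this section $2/3<a<1$, that is, $0<k<1$. We put
\[
\beta=\frac2{2-k}=\frac a{2a-1}\in(1,2),\qquad \gamma=k\beta=2\beta-2\in(0,2).
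\]

\subsection{Construction of the profile}
Let $F$ solve
\begin{equation}\label{F}
F''=s^\gamma F^{-n}\quad(s\ge0),\qquad F(0)=1,\quad F'(0)=0 .
\end{equation}
This solution is global, increasing and convex, so $F\gtrsim1+s$. As $n-\gamma>3$, we get $F''\lesssim(1+s)^{-3}$. Since $(F-sF')'=-sF''$, it follows that
\begin{equation}\label{Fb}
F\asymp1+s,\qquad F'+|F-sF'|+sFF''\lesssim1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}{\rm(ii)}]
We let the label $\xi$ range over $\mathbb R$. The number $I=\frac1{2\pi}\int_{\mathbb R}F(|\xi|^{1/\beta})^{-2}d\xi$ is finite because $\beta<2$. Define
\[
\zeta^*=F(|\xi|^{1/\beta}r),\qquad m^*=Ir^{-\beta},\qquad u_0^*=a^{-1/2}I^{k/2}\xi .
\]
Then $\zeta^*_{rr}=\xi^2r^\gamma(\zeta^*)^{-n}$, which is \eqref{ode} for this triple. As the data at $r=0$ are $(1,0)$, this equation also shows that $\zeta^*$ is smooth across $\xi=0$.

Apply Lemma \ref{rep} for $r>0$, with $t=-Ir^{1-\beta}/(\beta-1)$ and $X^*=\int_0^\xi (m^*)^{-1}(\zeta^*)^{-2}$. The map $X^*$ depends only on $\xi r^\beta$, and $X^*(\cdot,r)$ is a diffeomorphism from $\mathbb R$ onto $(-\pi,\pi)$. Each function in \eqref{formulas} is $r^{\beta-1}$ times a function of $\xi r^\beta$; for $u$, note that $\beta/a-\beta=\beta-1$. We obtain a smooth odd solution on $(-\pi,\pi)$ of the form
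\begin{equation}\label{sep}
r^{\beta-1}(U,\Omega,\Psi)(x)=\frac{I}{(\beta-1)|t|}\,(U,\Omega,\Psi)(x).
\end{equation}
Setting $r=1$ and $\xi=s^\beta$, we find on $[0,\pi)$ that
\begin{gather*}
x=\frac\beta I\int_0^s\frac{y^{\beta-1}}{F(y)^2}\,dy,\qquad U=\frac{s^\beta}{\sqrt a\,I\,F^{2/a}},\qquad \Psi=\frac{\beta s^\beta}{2aI^2F^2},\\
\Omega=\frac{s^{1-\beta}}{a\beta}\big(F'(F-sF')+sFF''\big).
\end{gather*}
As $s\to\infty$, \eqref{Fb} gives
\[
U=O(s^{\beta-2/a}),\qquad U_x=O(s^{-k}),\qquad \Psi=O(s^{\beta-2}),\qquad \Omega=O(s^{1-\beta}).
\]
All four functions therefore tend to $0$ at $x=\pm\pi$. Also $\Psi_x$ is even and $\Psi_{xx}=-\Omega$. Hence $(U,\Omega,\Psi)$ extends periodically in $C^1\times C^0\times C^2$. Finally $U_x(0)=a^{-1/2}$. After a shift of time, \eqref{sep} is \eqref{ss} with
\begin{equation}\label{c}
(u_\infty,\omega_\infty,\psi_\infty)=\sqrt a\,(U,\Omega,\Psi),\qquad c_{u,\infty}=-\sqrt a\,(\beta-1)/I .
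\end{equation}
\end{proof}

\begin{remark}\label{rem}
As $a\uparrow1$ we have $F\to\sqrt{1+s^2}$ and $I\to1/2$. So \eqref{c} gives $c_{u,\infty}=2(a-1)+o(1-a)$, in agreement with \cite{HW}. Since $\pi-x\asymp s^{\beta-2}$ for large $s$, we also have $U\asymp(\pi-x)^{1+k/(2-\beta)}$ near $\pi$. In particular $U\notin C^2$ when $a$ is close to $1$.
\end{remark}

\subsection{A comparison estimate}
We compare two solutions through the times at which they reach the same height. The argument is a contraction estimate in Thompson's metric \cite{Th}.

\begin{lemma}\label{comp}
Let $\ell>0$ and $Q\ge1$, and let $G$ be measurable with $Q^{-1}\le G(s)/(\ell^{\gamma+2}s^\gamma)\le Q$ for $s>0$. If $Y''=GY^{-n}$, $Y(0)=1$ and $Y'(0)=0$, then
\[
F(\ell s/L)\le Y(s)\le F(L\ell s),\qquad L=Q^{1/(2-\gamma)} .
\]
\end{lemma}

\begin{proof}
Rescaling $s$, we may assume $\ell=1$. Multiply the equation by $Y'$ and integrate. This shows that the inverse function $R=Y^{-1}$ on $[1,\infty)$ satisfies
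\[
R(z)=\int_1^z\Big(2\int_1^yG(R(v))\,v^{-n}\,dv\Big)^{-1/2}dy .
\]
The inverse $R_F$ of $F$ satisfies the same identity with $R_F(v)^\gamma$ in place of $G(R(v))$. Fix $z_0>1$, and let $\Lambda$ be the supremum of $\max\{R/R_F,R_F/R\}$ on $(1,z_0]$. It is finite, because $Y-1\asymp s^{\gamma+2}\asymp F-1$ near $s=0$. On $(1,z_0]$, the functions $G(R)$ and $R_F^\gamma$ agree up to a factor $Q\Lambda^\gamma$. The two identities then give $\Lambda\le(Q\Lambda^\gamma)^{1/2}$, that is, $\Lambda\le L$. As $z_0$ is arbitrary, $R_F/L\le R\le LR_F$, which is the claim.
\end{proof}

\subsection{Convergence to the profile}
We return to the solution of \eqref{ode} and \eqref{closure}. Statement (iii) is invariant under $(u,\omega,\psi)\mapsto\mu\,(u,\omega,\psi)(x,\mu t)$ for $\mu>0$. We may therefore assume $u_0'(0)=a^{-1/2}I^{k/2}$.

Since $b+u_0^2\lesssim\xi^2$, $\zeta\ge1$ and $m\le1$ is nonincreasing, \eqref{ode} gives $\zeta\le1+C\xi^2(1+r)^2m(r)^{-k}$. Hence $\zeta\lesssim1$ for $|\xi|\le m^{k/2}/(1+r)$, and so $m\gtrsim m^{k/2}/(1+r)$. Combining this with Lemma \ref{upper} for $\kappa=k$, we get $r_{\max}=\infty$ and
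\begin{equation}\label{rough}
(1+r)^{-\beta}\lesssim m(r)\lesssim r^{-\beta},\qquad \zeta(\xi,r)\gtrsim1+|\xi|^{1/\beta}r\quad(|\xi|\le\pi).
\end{equation}

For $\lambda\ge1$ define
\[
\zeta^\lambda(\xi,r)=\zeta(\lambda^{-\beta}\xi,\lambda r),\qquad m^\lambda(r)=\lambda^\beta m(\lambda r),\qquad u_0^\lambda(\xi)=\lambda^\beta u_0(\lambda^{-\beta}\xi).
\]
This triple again solves \eqref{ode}, because $2+k\beta=2\beta$. As $\lambda\to\infty$,
\begin{equation}\label{data}
u_0^\lambda\to u_0^*,\qquad \zeta^\lambda_r(\xi,0)=\lambda b(\lambda^{-\beta}\xi)\to0\qquad\text{in }C^\infty_{\rm loc}(\mathbb R).
\end{equation}

\begin{proposition}\label{sharp}
If $3/4<a<1$, then $r^\beta m(r)\to I$ as $r\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{rough}, the upper and lower limits of $r^\beta m(r)/I$ are positive and finite. Write them as $A\theta$ and $A/\theta$, with $\theta\ge1$. Let $B$ be either of them, and choose $\lambda_j\to\infty$ with $m^{\lambda_j}(1)\to IB$.

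The functions $m^{\lambda_j}$ are monotone and locally uniformly bounded on $(0,\infty)$. By Helly's selection theorem, we may assume that they converge pointwise to some $\bar m$. Necessarily $A/\theta\le r^\beta\bar m(r)/I\le A\theta$ for all $r>0$. By \eqref{rough}, $(m^{\lambda_j})^{-k}\lesssim(1+r)^\gamma$, so these coefficients converge in $L^1_{\rm loc}[0,\infty)$. The function $z^{-n}$ is Lipschitz on $[1,\infty)$. Gronwall's inequality and \eqref{data} therefore give $\zeta^{\lambda_j}\to Y$ pointwise, where
\[
Y_{rr}=\xi^2(\bar m/I)^{-k}\,Y^{-n},\qquad Y(\xi,0)=1,\quad Y_r(\xi,0)=0 .
\]
For $\xi\ne0$, Lemma \ref{comp} applies with $\ell=(A^{-k/2}|\xi|)^{1/\beta}$ and $Q=\theta^k$. It gives
\[
F(\ell/L)\le Y(\xi,1)\le F(L\ell),\qquad L^\beta=\theta^{\gamma/(2-\gamma)} .
\]
On the other hand, dominated convergence, with the majorant supplied by \eqref{rough}, gives
\[
IB=\lim_{j\to\infty}\frac1{2\pi}\int_{|\xi|\le\pi\lambda_j^\beta}\frac{d\xi}{\zeta^{\lambda_j}(\xi,1)^2}=\frac1{2\pi}\int_{\mathbb R}\frac{d\xi}{Y(\xi,1)^2}.
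\]
Inserting the bounds on $Y$ and recalling the definition of $I$, we obtain
\[
A^{k/2}L^{-\beta}\le B\le A^{k/2}L^\beta .
\]
This holds for both $B=A\theta$ and $B=A/\theta$, so $\theta\le L^\beta=\theta^{\gamma/(2-\gamma)}$. The assumption $a>3/4$ means $\gamma<1$, which forces $\theta=1$. Then $A=A^{k/2}$, so $A=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}{\rm(iii)}]
By Proposition \ref{sharp} and \eqref{rough}, $(m^\lambda)^{-k}\to(m^*)^{-k}$ in $L^1(0,1)$. Apply Gronwall's inequality to \eqref{ode} and successively to its $\xi$-derivatives, using \eqref{data}. We get $(\zeta^\lambda,\zeta^\lambda_r)(\cdot,1)\to(\zeta^*,\zeta_r^*)(\cdot,1)$ in $C^\infty_{\rm loc}(\mathbb R)$. In the same topology,
\[
X^\lambda(\xi):=X(\lambda^{-\beta}\xi,\lambda)=\int_0^\xi\frac{d\xi'}{m^\lambda(1)\,\zeta^\lambda(\xi',1)^2}\longrightarrow X^*(\xi,1),
\]
so the inverse maps converge in $C^\infty_{\rm loc}(-\pi,\pi)$. The values of $\lambda^{1-\beta}(u,\omega)$ at $(X^\lambda(\xi),t(\lambda))$ are given by \eqref{formulas} with $u_0^\lambda$, $X^\lambda$ and $\zeta^\lambda$ at $r=1$. Hence
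\begin{equation}\label{conv}
\lambda^{1-\beta}(u,\omega)(\cdot,t(\lambda))\to(U,\Omega)\qquad\text{in }C^\infty_{\rm loc}(-\pi,\pi).
\end{equation}

To pass to the whole circle we use the cancellation found in \cite{HL}. Directly from \eqref{model},
\[
(\partial_t+2a\psi\partial_x)(u_x^2+\omega^2)=4(1-a)\psi_xu_x^2 .
\]
By \eqref{w}, $\psi_x\le q_0/a=\psi_x(0,t)$, and $q_0\ge0$. So \eqref{origin} and \eqref{rough} give $u_x^2+\omega^2\lesssim m(\lambda)^{-k}\lesssim\lambda^{2\beta-2}$ at time $t(\lambda)$. By \eqref{conv} and bounded convergence, $\lambda^{1-\beta}(u_x,\omega)\to(U_x,\Omega)$ in $L^p$. Oddness and $-\psi_{xx}=\omega$ then give the convergence of $\lambda^{1-\beta}u$ and $\lambda^{1-\beta}\psi$ in the stated spaces. Finally, Proposition \ref{sharp} and \eqref{c} yield
\[
|c_{u,\infty}|\,(T-t(\lambda))=|c_{u,\infty}|\int_\lambda^\infty m\,dr=(\sqrt a+o(1))\,\lambda^{1-\beta}.\qedhere
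\]
\end{proof}

\section{Explicit blowup of the original model with H\"older data}\label{s4}

\begin{proof}[Proof of Theorem \ref{t2}]
For $a=1$, equation \eqref{ode} reads $\zeta_{rr}=u_0^2\zeta^{-3}$ and is solved by $\zeta=(1+u_0^2r^2)^{1/2}$. In this section we put
\[
\beta=\frac2{1+\alpha}\in(1,2),\qquad u_0=\operatorname{sgn}(\xi)|\xi|^{1/\beta},\qquad m=Ir^{-\beta},\qquad I=\frac\beta\pi\int_0^\infty\frac{y^{\beta-1}}{1+y^2}\,dy .
\]
Apply Lemma \ref{rep} for $\xi\ne0$, with $t$ and $X$ chosen as in the proof of Theorem \ref{t1}(ii). We again get an odd solution of the form \eqref{sep}, now with
\[
x=\frac\beta I\int_0^s\frac{y^{\beta-1}}{1+y^2}\,dy,\qquad U=\frac{s}{I(1+s^2)},\qquad \Omega=\frac{2s^{2-\beta}}{\beta(1+s^2)},\qquad \Psi=\frac{\beta s^\beta}{2I^2(1+s^2)} .
\]
The functions $U,\Omega,\Psi$ vanish at $x=0$ and $x=\pi$. Their odd periodic extensions are continuous, and $\Psi\in C^2$ because $\Psi_x$ is even and $\Psi_{xx}=-\Omega$. Near $x=0$ we have $x\asymp s^\beta$, so $U_x\asymp x^{(\alpha-1)/2}$ and $\Omega_x\asymp x^{\alpha-1}$. Near $x=\pi$, both $U_x=O(s^{1-\beta})$ and $\Omega_x=O(s^{2-2\beta})$ are bounded. Thus $U,\Omega\in C^\alpha$. After a shift of time we obtain \eqref{ss} with profile $(U,\Omega,\Psi)$ and $c_{u,\infty}=-(\beta-1)/I$.
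\end{proof}

Since $\Omega\asymp x^\alpha$ for small $x>0$, this profile lies in no better H\"older class.

\section{Blowup of the viscous model}\label{s5}

This section is independent of the previous three. From \cite{HW} we take the dynamic rescaling, the weights $(1+\cos x)^l$, and the idea of absorbing each viscous error in the dissipation of the preceding order. We replace the computer-assisted damping estimate by a change of unknown that makes the linearized equation triangular. It is suggested by the complex variable and the maximum principle for $u_x^2+\omega^2$ in \cite{HL}.

\subsection{Dynamic rescaling formulation}
Let $\eps=1-a$. By \eqref{model}, $Z=u_x+i\omega$ satisfies
\[
Z_t+2a\psi Z_x=2iuZ+2\eps\psi_xu_x+\nu Z_{xx}.
\]
As long as $P(t)=u_x(0,t)$ is positive, put
\[
\tau=\int_0^tP,\qquad \eta=\frac\nu P,\qquad c=-\frac{P_\tau}P,\qquad (\tilde u,\tilde\psi)=\frac{(u,\psi)}P,\qquad \frac ZP=e^{ix}(1+h).
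\]
Then $h=0$ at $\tau=0$, and at all times
\begin{equation}\label{constraints}
h(0)=0,\qquad \int_{-\pi}^\pi e^{ix}h\,dx=0 .
\end{equation}
With the real functions $f=\tilde u-\tilde\psi$ and $v=2a\tilde\psi-2\sin x$, the equation becomes
\begin{equation}\label{h}
h_\tau+(2\sin x+v)h_x-\eta h_{xx}=2if+G,
\end{equation}
where
\[
G=2ifh+(c-\eta+2i\eps\tilde\psi)(1+h)+2\eps\tilde\psi_x\tilde u_xe^{-ix}+2i\eta h_x .
\]
Note that $f_{xx}=(\re Z_x+\im Z)/P=\re(e^{ix}h_x)$. Hence, for $g=\partial_x^jh$,
\[
\partial_x^j(-2\sin x\,h_x+2if)=-2\sin x\,g_x-2j\cos x\,g+S_j,
\]
with
\begin{equation}\label{S}
S_0=2if,\qquad S_1=2if_x,\qquad S_2=2(\sin x+i\cos x)\re h_x .
\end{equation}
So $\re h_x$ has no linear source, and it is the only linear source for $h_{xx}$.

\subsection{Energy estimates}
Let $\rho=1+\cos x$, and define
\[
\|g\|_{(l)}^2=\int_{-\pi}^\pi|g|^2\rho^l\,dx,\qquad \|g\|_{\mathcal X}^2=\sum_{j=0}^2\|\partial_x^jg\|_{(j)}^2,\qquad N=\|h\|_{\mathcal X},\qquad D=\|h_x\|_{\mathcal X}.
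\]

\begin{lemma}\label{coer}
For every $\delta>0$ there is $C_\delta$ such that all smooth $h$ satisfying \eqref{constraints} obey
\[
\|h\|_{(1)}^2+\|h\|_{L^1}^2\le\delta\|h\|_{(0)}^2+C_\delta\|h_{xx}\|_{(3)}^2 .
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence, bounded in $L^2$, along which the left side equals $1$ and $\|h_{xx}\|_{(3)}\to0$. A subsequence converges locally uniformly on $(-\pi,\pi)$ to an affine function. By the $L^2$ bound, it also converges in $L^1$ and in $\|\cdot\|_{(1)}$. So the limit is nonzero and satisfies \eqref{constraints}. This is impossible, as $\int_{-\pi}^\pi xe^{ix}dx\ne0$.
\end{proof}

\begin{lemma}\label{energy}
Assume $N\le1$ and $\eta\le2\eps^2$, and put $\mathcal R=N(\eps+N^2+\eta D)$. Then
\begin{equation}\label{cb}
|c+2\eps|\lesssim\eps N+\eta+\eta D .
\end{equation}
Moreover, for $0\le j\le2$, $j\le l\le3$ and $g=\partial_x^jh$,
\begin{equation}\label{en}
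\begin{aligned}
\frac12\frac d{d\tau}\|g\|_{(l)}^2\le{}&\int\big[(1-2j)\cos x-l(1-\cos x)\big]|g|^2\rho^l+\int|S_j||g|\rho^l\\
&-\eta\|g_x\|_{(l)}^2+\frac\eta2\int|g|^2(\rho^l)_{xx}+C\mathcal R .
\end{aligned}
\end{equation}
The same holds with $g$ and $S_j$ replaced by their real parts.
\end{lemma}

\begin{proof}
Let $[\phi]=\|\phi\|_\infty+\|\rho^{1/2}\phi_x\|_\infty+\|\rho\phi_{xx}\|_\infty$. The product rule gives $\|\phi g\|_{\mathcal X}\lesssim[\phi]\,\|g\|_{\mathcal X}$. If $\phi$ has mean zero, then $[\phi]\lesssim\|\phi_x\|_{\mathcal X}$, by $H^1\subset L^\infty$ and $|\rho_x|\lesssim\rho^{1/2}$. Now $(\tilde u-\sin x)_x=\re(e^{ix}h)$ and $(\tilde\psi_x-\cos x)_x=-\im(e^{ix}h)$. Therefore
\[
[\tilde u-\sin x]+[\tilde\psi-\sin x]+[\tilde\psi_x-\cos x]+[f]\lesssim N,\qquad [v_x]\lesssim\eps+N .
\]
Evaluating \eqref{h} at $x=0$ gives $c=-2\eps\tilde\psi_x(0)+\eta\,(1-2ih_x(0)-h_{xx}(0))$. This proves \eqref{cb}, since $D$ controls the $H^2$ norm of $h_x$ near $0$. It follows that $\|G\|_{\mathcal X}\lesssim\eps+N^2+\eta D$.

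Differentiate \eqref{h} $j$ times, multiply by $\bar g\rho^l$, and integrate the real part. Integration by parts, with $\sin^2x=\rho\,(1-\cos x)$, gives the displayed terms of \eqref{en}. The contribution of $G$ is $O(\mathcal R)$. It remains to treat $vh_x$. Since $v(0)=v(\pi)=0$, we have $|v|\lesssim(\eps+N)|\sin x|$, and so $|(v\rho^l)_x|\lesssim(\eps+N)\rho^l$. Thus $vg_x$ contributes $O((\eps+N)N^2)$ after an integration by parts. Finally, $\|\partial_x^j(vh_x)-vg_x\|_{(j)}\lesssim[v_x]N$. Both of these contributions are $O(\mathcal R)$. The same proof applies to the real part of \eqref{h}.
\end{proof}

\subsection{Collection of estimates and finite time blowup}

\begin{proof}[Proof of Theorem \ref{t3}]
Assume first that the hypotheses of Lemma \ref{energy} hold. Consider
\[
e_1=\|\re h_x\|_{(2)}^2,\quad e_2=\|h_{xx}\|_{(3)}^2,\quad e_3=\|h\|_{(0)}^2,\quad e_4=\|h_x\|_{(1)}^2,\quad e_5=\|h_{xx}\|_{(2)}^2,
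\]
and let $d_j=\|\partial_x^{j+1}h\|_{(j)}^2$, so that $D^2=d_0+d_1+d_2$.

The bracket in \eqref{en} is at most $-1$ when $l\ge j\ge1$. For $j=l=0$ it equals $\rho-1$; in that case we use $\|f\|_\infty\lesssim\|h\|_{L^1}$ and Lemma \ref{coer} with a small fixed $\delta$. For $l\ge1$ we have $|(\rho^l)_{xx}|\lesssim\rho^{l-1}$, so when $l>j$ the viscous error is $O(\eta N^2)=O(\mathcal R)$. Using \eqref{S}, $\|f_x\|_{L^2}\lesssim\|h\|_{L^2}$ and Young's inequality, we obtain
\begin{align*}
e_1'&\le-e_1+C\mathcal R,\\
e_2'&\le-e_2+Ce_1+C\mathcal R,\\
e_3'&\le-e_3+Ce_2-2\eta d_0+C\mathcal R,\\
e_4'&\le-e_4+Ce_3-2\eta d_1+C\eta d_0+C\mathcal R,\\
e_5'&\le-e_5+Ce_4-2\eta d_2+C\eta d_1+C\mathcal R,
\end{align*}
where a prime denotes $d/d\tau$. For a small absolute $\mu>0$, the energy $E=\sum_i\mu^ie_i\asymp N^2$ therefore satisfies $E'\le-2c_0(E+\eta D^2)+C\mathcal R$ with an absolute $c_0>0$. By Young's inequality there is an absolute $N_0\in(0,1]$ such that, for small $\eps$ and $N\le N_0$,
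\begin{equation}\label{final}
E'\le-c_0(E+\eta D^2)+C\eps^2 .
\end{equation}

A smooth solution exists for a short time by standard parabolic theory. Suppose that it stays smooth on $[0,t_1]$, where $t_1=1/(\eps M)$. Initially $P=M$ and $N=0$. On any initial interval where $P\ge M/2$ and $N\le N_0$, we have $\eta\le2\eps^2$, and \eqref{final} gives
\[
N\lesssim\eps,\qquad \int_0^\tau\eta D^2\lesssim\eps^2\tau .
\]
By \eqref{cb} and $\eta D\le\eta+\eta D^2$, it follows for small $\eps$ that
\[
\log\frac PM=-\int_0^\tau c\ge(2\eps-C\eps^2)\tau\ge\eps\tau .
\]
For small $\eps$ these bounds strictly improve the two assumptions. By continuity they hold on all of $[0,t_1]$. But then
\[
t_1=\int_0^{\tau(t_1)}\frac{d\tau}P<\int_0^\infty\frac{e^{-\eps\tau}}M\,d\tau=t_1,
\]
a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chen} J.~Chen, On the slightly perturbed De Gregorio model on $S^1$, \emph{Arch. Ration. Mech. Anal.} 241 (2021); arXiv:2010.12700.

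\bibitem{CHH} J.~Chen, T.~Y. Hou and D.~Huang, On the finite time blowup of the De Gregorio model for the 3D Euler equations, \emph{Comm. Pure Appl. Math.} 74 (2021); arXiv:1905.06387.

\bibitem{CLM} P.~Constantin, P.~D. Lax and A.~Majda, A simple one-dimensional model for the three-dimensional vorticity equation, \emph{Comm. Pure Appl. Math.} 38 (1985), 715--724.

\bibitem{DG} S.~De Gregorio, On a one-dimensional model for the three-dimensional vorticity equation, \emph{J. Stat. Phys.} 59 (1990), 1251--1263.

\bibitem{EJ} T.~M. Elgindi and I.-J. Jeong, On the effects of advection and vortex stretching, \emph{Arch. Ration. Mech. Anal.} 235 (2020), 1763--1817.

\bibitem{HL} T.~Y. Hou and C.~Li, Dynamic stability of the three-dimensional axisymmetric Navier--Stokes equations with swirl, \emph{Comm. Pure Appl. Math.} 61 (2008), 661--697.

\bibitem{HQW} T.~Y. Hou, X.~Qin and X.~Wang, Exact blowup analysis for the weak-advection Hou--Li model, arXiv:2606.26658 (2026).

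\bibitem{HW} T.~Y. Hou and Y.~Wang, Blowup analysis for a quasi-exact 1D model of 3D Euler and Navier--Stokes, \emph{Nonlinearity} 37 (2024), 035001.

\bibitem{JSS} H.~Jia, S.~Stewart and V.~\v Sver\'ak, On the De Gregorio modification of the Constantin--Lax--Majda model, \emph{Arch. Ration. Mech. Anal.} 231 (2019); arXiv:1710.02737.

\bibitem{OSW} H.~Okamoto, T.~Sakajo and M.~Wunsch, On a generalization of the Constantin--Lax--Majda equation, \emph{Nonlinearity} 21 (2008), 2447--2461.

\bibitem{PS} S.~C. Preston and A.~Sarria, Lagrangian aspects of the axisymmetric Euler equation, \emph{Nonlinearity} 29 (2016); arXiv:1505.05569.

\bibitem{SS} A.~Sarria and R.~Saxton, Blow-up of solutions to the generalized inviscid Proudman--Johnson equation, \emph{J. Math. Fluid Mech.} 15 (2013); arXiv:1306.4437.

\bibitem{Th} A.~C. Thompson, On certain contraction mappings in a partially ordered vector space, \emph{Proc. Amer. Math. Soc.} 14 (1963), 438--443.

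\end{thebibliography}

\end{document}
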